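\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\fe}{f^\varepsilon}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calT}{\mathcal T}
\newcommand{\calE}{\mathcal E}
\newcommand{\calB}{\mathcal B}
\newcommand{\calS}{\mathcal S}
\newcommand{\calD}{\mathcal D}
\newcommand{\calI}{\mathcal I}
\newcommand{\md}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Validity and failure of the fluid limit for a kinetic swarming model with phase transition}
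\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bostan and Carrillo formally derived fluid equations for the ordered phase of a kinetic model with alignment, self-propulsion, friction and noise. We prove that the kinetic solutions converge to this model, at the optimal rate, in any dimension and for large, ill-prepared data. For analytic data this holds on a short time interval at every nondegenerate ordered equilibrium. For smooth data it holds as long as the fluid solution is smooth, under a spectral condition. We verify this condition at low noise, and in the whole ordered phase for weak quartic potentials. It cannot be dropped: for a potential in the family considered by Bostan and Carrillo, the limit fails for smooth data prepared to all orders.
\end{abstract}

\section{Introduction}

We study self-propelled individuals whose velocities relax to the local mean velocity in the presence of noise. Their density $\fe(t,x,v)$, with $x\in\T^d=(\R/2\pi\mathbb Z)^d$, $v\in\R^d$ and $d\ge2$, solves
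\begin{equation}\label{kin}
\partial_t\fe+v\cdot\nabla_x\fe=\frac1\eps Q(\fe),\qquad
Q(f)=\Div_v\{\sigma\nabla_vf+f(v-u[f])+f\nabla_vV(|\cdot|)\},
\end{equation}
where $\rho[f]=\int f\,\md v$ and $u[f]=\int vf\,\md v/\rho[f]$. The standard potential is $V_{\alpha,\beta}(r)=\beta r^4/4-\alpha r^2/2$ with $\alpha,\beta>0$. Following \cite{BC}, put
\[
\Phi_u(v)=\frac{|v-u|^2}2+V(|v|),\qquad Z(\sigma,|u|)=\int_{\R^d}e^{-\Phi_u/\sigma}\,\md v,\qquad M_u=\frac{e^{-\Phi_u/\sigma}}{Z(\sigma,|u|)}.
\]
Then $Q(M_u)=0$ exactly when $l=|u|$ is a critical point of $Z(\sigma,\cdot)$. The family $\mathcal V$ of \cite{BC} consists of the potentials with a threshold $\sigma_0>0$ of the following kind. For $\sigma\ge\sigma_0$ the function $Z(\sigma,\cdot)$ decreases strictly. For $\sigma<\sigma_0$ it increases strictly up to some $l=l(\sigma)>0$ and decreases strictly afterwards. The potentials $V_{\alpha,\beta}$ belong to $\mathcal V$, see \cite{Tug,BCCD,Li}.

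The main result of Bostan and Carrillo \cite[Theorem 1.1]{BC} concerns $V\in\mathcal V$ and $\sigma<\sigma_0$. It identifies the first term of a formal Hilbert expansion of $\fe$ as $\rho M_{l\Omega}$, where $|\Omega|=1$ and
\begin{equation}\label{fluid}
\partial_t\rho+\Div_x(\rho\,l\Omega)=0,\qquad
\partial_t\Omega+lc_\perp(\Omega\cdot\nabla_x)\Omega+\frac\sigma l(I_d-\Omega\otimes\Omega)\frac{\nabla_x\rho}\rho=0.
\end{equation}
This is a symmetrizable hyperbolic system of the type introduced in \cite{DM}. The constant $c_\perp$ is recalled in \eqref{cperp}. We ask whether $\fe$ really converges to $\rho M_{l\Omega}$.

Throughout the paper we assume that
\begin{equation}\label{growth}
V(|\cdot|)\in C^2(\R^d),\qquad \lim_{r\to\infty}r^{2-p}V''(r)\in(0,\infty)\quad\text{for some }p\ge2.
\end{equation}
We consider a nondegenerate ordered equilibrium, that is, a value $l>0$ such that
\begin{equation}\label{nondeg}
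\partial_lZ(\sigma,l)=0,\qquad \kappa:=-\sigma\frac{\partial^2_{ll}Z(\sigma,l)}{Z(\sigma,l)}>0.
\end{equation}
Let $X=L^2(M_0^{-1}\md v)$ and $\calE=\{\rho M_{l\Omega}:\rho>0,\ |\Omega|=1\}$, and let $\calS_\tau$ be the flow of the homogeneous equation $\partial_\tau f=Q(f)$. The basin $\calB$ is the set of $f\in X$ with $\rho[f]>0$ for which $\calS_\tau f$ is global and converges in $X$ to an element $\Pi f$ of $\calE$. It is an open set containing $\calE$. For $V\in\mathcal V$ it contains every probability density in $X$ whose free energy is below that of $M_0$ (Proposition \ref{flow}).

Finally, let $\calL=\calL_\Omega$ be the linearization of $Q$ at $\rho M_{l\Omega}$, which does not depend on $\rho$. Let $s(\xi)$ be the largest real part of an eigenvalue of
\[
G(\xi)=\calL-i\xi\cdot v,\qquad\xi\in\R^d.
\]
We call the equilibrium \emph{stable} if, for some $c>0$,
\begin{equation}\label{stab}
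s(\xi)\le-c\min(|\xi|^2,1),\qquad\xi\in\R^d.
\end{equation}
By rotation invariance this condition does not depend on $\Omega$. A solution of \eqref{kin} will mean one with $\rho[f]>0$ that is smooth in $x$, in the energy class described in Section \ref{limit}.

\begin{thm}\label{main1}
Assume \eqref{growth} and \eqref{nondeg}. Let $\fin\in C^\infty(\T^d;X)$ take its values in $\calB$. Let $(\rho,\Omega)$ be a smooth solution of \eqref{fluid} on $[0,T]$ with $\rho M_{l\Omega}=\Pi\fin$ at $t=0$. Consider the data $\fe(0)=\fin+\eps h^\eps$, where $(h^\eps)$ is bounded in $C^\infty(\T^d;X)$.
\begin{enumerate}
\item Suppose that \eqref{stab} holds. For every $j$ there are $\eps_0,C>0$ such that, for $\eps\le\eps_0$, equation \eqref{kin} has a unique solution on $[0,T]$, and
\begin{equation}\label{rate}
\big\|\fe(t)-\rho(t)M_{l\Omega(t)}-(\calS_{t/\eps}\fin-\Pi\fin)\big\|_{C^j(\T^d;X)}\le C\eps,\qquad0\le t\le T.
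\end{equation}
The initial layer $\calS_{t/\eps}\fin-\Pi\fin$ is $O(e^{-\gamma t/\eps})$ in the same norm, for some $\gamma>0$. The solution is nonnegative if its datum is.
\item Suppose instead that $\fin$ and $h^\eps$ have uniformly bounded holomorphic extensions to a fixed complex neighbourhood of $\T^d$. Then the same conclusions hold without \eqref{stab}, on an interval $[0,T_*]$ with $T_*>0$ independent of $\eps$ and $j$.
\end{enumerate}
\end{thm}

The weak form $s\le0$ of the stability condition is necessary, even for constant fluid solutions.

\begin{thm}\label{main2}
Assume \eqref{growth}, \eqref{nondeg} and $\sup s>0$, and let $u=l\Omega$ be constant. There are $\xi\in\R^d$, $\lambda,c>0$, $\phi\in C_c^\infty(\R^d;\mathbb C)$ and $\eps_n\to0$ with the following property. Whenever $t_n/\eps_n\to\infty$, there are $0<\delta_n\le e^{-\lambda t_n/\eps_n}$ such that, for large $n$, the solution with datum
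\[
f^{\eps_n}(0)=M_u+\delta_n\re\big(e^{i\xi\cdot x/\eps_n}\phi(v)\big)\ge0
\]
exists on $[0,t_n]$ and satisfies $\|f^{\eps_n}(t_n)-M_u\|_{L^1(\T^d\times\R^d)}\ge c$.
\end{thm}

For $t_n=1/|\log\eps_n|$ these data converge to $M_u$ faster than any power of $\eps_n$, in $C^\infty$ and in every Gevrey class of index greater than one. Yet the convergence fails on every interval $[0,T]$. For $t_n=T$ the data satisfy the analyticity assumption of Theorem \ref{main1}, so $T_*$ cannot in general be replaced by $T$.

Both behaviours occur. We use the following self-propulsion condition from \cite{BC}, which every $V_{\alpha,\beta}$ satisfies:
\begin{equation}\label{SP}
V'<0\ \text{ on }(0,r_0),\qquad V'>0\ \text{ on }(r_0,\infty),\qquad\text{for some }r_0>0.
\end{equation}

\begin{thm}\label{main3}
Let $d\ge2$.
\begin{enumerate}
\item Under \eqref{growth} and \eqref{SP}, for every $\sigma>0$ the function $Z(\sigma,\cdot)$ has at most one positive critical point, and \eqref{nondeg} holds there. In particular, the second statement of Theorem \ref{main1} applies to every $V_{\alpha,\beta}$ and every $0<\sigma<\sigma_0$.
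\item If moreover $V''(r_0)>0$, then for small $\sigma$ this critical point exists and \eqref{stab} holds.
\item There is $\alpha_0=\alpha_0(d)>0$ such that \eqref{stab} holds for $V_{\alpha,\beta}$ whenever $0<\alpha\le\alpha_0$, $\beta>0$ and $0<\sigma<\sigma_0$.
\item There are a smooth $V\in\mathcal V$, equal to $V_{1,1}$ outside an arbitrarily short interval, and $0<\sigma<\sigma_0$, such that \eqref{nondeg} holds and $\sup s>0$.
\end{enumerate}
\end{thm}

\begin{remark}
We compare these results with earlier work.
\begin{itemize}
\item We know of no previous convergence proof for \eqref{kin}. The closest result is that of Jiang, Luo and Zhang \cite{JLZ}. It concerns the model of \cite{ABCD}, in which $u[f]$ is replaced by $u[f]/|u[f]|$ and there is no phase transition. It is stated for $d=3$, for $V_{\alpha,\beta}$ with a lower bound on $\alpha$, and for data prepared to second order. For the Vicsek model, \cite{JXZ} treats prepared expansions whose current is constrained to equal that of the leading term.
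\item Stability of constant states of inhomogeneous Vicsek equations is proved in \cite{BF} below the threshold. It is proved in \cite{MSW} up to slightly beyond the threshold, for a BGK operator on a small torus. Condition \eqref{stab} concerns ordered states and all wavelengths.
\item In the physics literature, long wave instabilities are attributed to a dependence of the order parameter on the density \cite{BDG}. They are not found near the threshold in the metric-free model of \cite{CWI}. In \eqref{kin} the speed $l$ does not depend on $\rho$. Our instability comes from a slow exchange between two groups of speeds.
\item We use truncated Hilbert expansions as in \cite{Caf}, with initial layers as in \cite{Yong}. The use of analytic data in fluid limits goes back to \cite{Nis}. The symmetrizer combines the compensating matrices of \cite{MP,SK} with a cross term of hypocoercive type \cite{Vil}. The passage from linear to nonlinear instability follows \cite{GS}.
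\end{itemize}
We leave open the case $\kappa=0$, the case where $s\le0$ but \eqref{stab} fails, and the validity of \eqref{stab} for $V_{\alpha,\beta}$ when neither $\alpha$ nor $\sigma$ is small.
\end{remark}

The plan is the following. Section \ref{equi} deals with the critical points of $Z$. Section \ref{lin} treats the linearized operator and the homogeneous flow. Uniform energy estimates are obtained in Section \ref{sym}. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{limit}. The stable and unstable potentials of Theorem \ref{main3} are analysed in Section \ref{ex}.

\section{Potentials and ordered equilibria}\label{equi}

Put $U(r)=r^2/2+V(r)$ and
\[
I_N=\int_0^\infty r^{N-1}e^{-U(r)/\sigma}\,\md r,\qquad\vartheta_N=\frac{I_{N+2}}{N\sigma I_N}.
\]
The variations of $Z$ can be read from the signs of $\vartheta_N-1$. Related sign arguments appear in \cite{Tug,Li}.

\begin{lemma}\label{signs}
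Fix $\sigma>0$ and assume that
\begin{equation}\label{desc}
\vartheta_N\le1\ \Longrightarrow\ \vartheta_{N+2}<1,\qquad N=d,d+2,\dots
\end{equation}
If $\vartheta_d\le1$, then $Z(\sigma,\cdot)$ is strictly decreasing. If $\vartheta_d>1$, it has exactly one positive critical point, and this point satisfies \eqref{nondeg}. Moreover \eqref{SP} implies \eqref{desc}.
\end{lemma}

\begin{proof}
Expand $e^{u\cdot v/\sigma}$ and average over spheres. With $y=l^2/2\sigma$ this gives
\[
Z=|\mathbb S^{d-1}|\,e^{-y}\sum_{n\ge0}a_n\frac{y^n}{n!},\qquad a_n=\frac{I_{d+2n}}{\sigma^n\,d(d+2)\cdots(d+2n-2)}.
\]
Since $a_{n+1}=\vartheta_{d+2n}a_n$, we obtain
\[
\partial_yZ=|\mathbb S^{d-1}|\,e^{-y}\sum_{n\ge0}(\vartheta_{d+2n}-1)a_n\frac{y^n}{n!}.
\]
If $\vartheta_d\le1$, this is negative for $y>0$. Suppose that $\vartheta_d>1$. By dominated convergence $Z\to0$ as $l\to\infty$, so there is a first $n_0\ge1$ with $\vartheta_{d+2n_0}\le1$. The last series, divided by $y^{n_0}$, has a negative derivative and goes from $+\infty$ to $-\infty$. It therefore has a single zero, which is simple.

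Finally, integration by parts gives $c_N:=N\sigma I_N-I_{N+2}=\int_0^\infty r^NV'e^{-U/\sigma}\md r$. Under \eqref{SP} we have $c_{N+2}-r_0^2c_N>0$, which yields \eqref{desc}.
\end{proof}

This proves the first statement of Theorem \ref{main3}.

\begin{remark}
The function $Z(\sigma,\cdot)$ is analytic as soon as it is everywhere finite. If it is constant on an interval, then $e^{-U(|v|)/\sigma}$ has the Laplace transform of a Gaussian of variance $\sigma$, so $V$ is constant. Hence the second fluid model of \cite{BC}, in Theorem 1.2 there, arises only in the case of the isothermal Euler equations.
\end{remark}

We now define the potentials of the counterexample. Fix an even $b\in C_c^\infty((-1,1))$, nonincreasing on $[0,1]$ and equal to $1$ on $[0,1/2]$. For $0<\eta\le1$ set
\begin{equation}\label{barrier}
V^\eta(r)=V_{1,1}(r)+b_\eta(r),\qquad b_\eta(r)=\eta^{-1}b\big((r-2)/\eta\big).
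\end{equation}

\begin{pro}\label{inV}
For small $\eta$ we have $V^\eta\in\mathcal V$, and \eqref{nondeg} holds at $l(\sigma)$ for every $\sigma<\sigma_0$.
\end{pro}

\begin{proof}
For $V_{1,1}$ we have $U=r^4/4$. The corresponding quantities are $I_N^0=\frac14(4\sigma)^{N/4}\Gamma(N/4)$ and
\[
\vartheta^0_N=\frac{\mu_N}{\sqrt\sigma},\qquad\mu_N=\frac{\Gamma(N/4+1/2)}{2\Gamma(N/4+1)}=\frac1{2\sqrt\pi}\int_0^1\frac{t^{N/4-1/2}}{\sqrt{1-t}}\,\md t.
\]
Thus $\mu_{N+2}<\mu_N$, and $\mu_{N+2}/\mu_N=1-1/N+O(N^{-2})$ by Stirling's formula.

For $V^\eta$ write $I_N=(1-e_N)I^0_N$, where
\[
e_N=\frac1{I_N^0}\int_{2-\eta}^{2+\eta}r^{N-1}e^{-r^4/4\sigma}(1-e^{-b_\eta/\sigma})\,\md r.
\]
The functions $\sigma^{-N/4}(1+1/\sigma)e^{-1/4\sigma}$ and $xe^{-x}$ are bounded on $(0,\infty)$. Hence $|e_N|+|\sigma\partial_\sigma e_N|\le C_N\eta$ for all $\sigma>0$. It follows that $\sigma\partial_\sigma\log\vartheta_d=-1/2+O(\eta)$. So $\vartheta_d>1$ exactly when $\sigma$ is below some $\sigma_0>0$.

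By Lemma \ref{signs}, it remains to prove \eqref{desc} for all $\sigma$. Otherwise $\vartheta_N\le1\le\vartheta_{N+2}$ along a sequence of triples $(\eta,N,\sigma)$ with $\eta\to0$. The bound on $e_N$ and the inequality $\mu_{N+2}<\mu_N$ force $N\to\infty$.

Substitute $r=(N\sigma)^{1/4}e^y$. The measure $r^{N-1}e^{-U/\sigma}\md r$ becomes a multiple of $e^{N(y-e^{4y}/4)}\md y$, except on an interval of length $O(\eta)$, where it is smaller. By Laplace's method the mean of $e^{2y}$ tends to $1$, wherever this interval lies. Hence $\vartheta_N$, and likewise $\vartheta_{N+2}$, equals $(N\sigma)^{-1/2}(1+o(1))$. Therefore $N\sigma\to1$.

The exceptional interval then tends to $y=\log2$, away from the maximum at $y=0$. So $e_N$, $e_{N+2}$ and $e_{N+4}$ are $O(e^{-cN})$. This gives $\vartheta_{N+2}/\vartheta_N=1-1/N+O(N^{-2})<1$, a contradiction.
\end{proof}

\section{The linearized interaction mechanism}\label{lin}

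Write $Q(f)=-A_0f+\calN(f)$, with
\[
A_0f=-\sigma\Div_v\big(M_0\nabla_v(f/M_0)\big),\qquad\calN(f)=-u[f]\cdot\nabla_vf.
\]
The isometry $f\mapsto\tilde f=f/\sqrt{M_0}$ from $X$ to $L^2(\R^d)$ turns $A_0$ into $-\sigma\Delta+|\nabla\Phi_0|^2/4\sigma-\Delta\Phi_0/2$. By \eqref{growth} this potential grows like $|v|^{2p-2}$. Let $Y$ be the form domain, with
\[
\|f\|_Y^2=((1+A_0)f,f)_X\simeq\|\nabla\tilde f\|^2_{L^2}+\|(1+|v|)^{p-1}\tilde f\|_{L^2}^2.
\]
The embeddings $Y\subset X\subset Y'$ are compact. We complexify these spaces when needed, and adjoints refer to $X$.

We say that an operator is of \emph{lower order} if it is bounded from $Y$ to $X$ and from $X$ to $Y'$. This is the case for $v_j$ and $\partial_{v_j}$. In particular $\calN$ is analytic from $\{f\in X:\rho[f]\neq0\}$ to $Y'$. With $u=l\Omega$ we have
\[
\calL g=-A_0g-u\cdot\nabla_vg-\nabla_vM_u\cdot\int(v-u)g\,\md v.
\]
Thus $G(\xi)+A_0$ is of lower order and analytic in $(\Omega,\xi)$. There is $C_0$, independent of $\xi$, such that
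\begin{equation}\label{coer}
2\re(G(\xi)g,g)_X\le-\|g\|_Y^2+C_0\|g\|_X^2.
\end{equation}

We use the standard theory of sectorial forms \cite{Kato}. If $G+A_0$ is of lower order, then $G$ has compact resolvent and generates an analytic semigroup. Its Riesz projections map $Y'$ to $Y$. For any $a$ larger than the real parts of its eigenvalues,
\begin{equation}\label{sg}
\|e^{\tau G}\|_{X\to X}+\sqrt\tau\,\|e^{\tau G}\|_{X\to Y}+\sqrt\tau\,\|e^{\tau G}\|_{Y'\to X}\le Ce^{a\tau},
\end{equation}
locally uniformly in $G$. The function $s$ is continuous.

For spectral computations we take $\Omega=e_1$ and set
\[
z=\frac{v-u}{\sqrt\sigma},\qquad\av h=\int hM_u\,\md v,\qquad\|h\|^2=\av{|h|^2}.
\]
By \cite[Proposition 2.1 and Lemma 3.3]{BC}, $\av z=0$ and $\av{z\otimes z}=I_d-\kappa\,e_1\otimes e_1$. Let $A$ be the self-adjoint operator of the form $\|\nabla h\|^2$, where $\nabla=\nabla_z$. It is invertible on functions of mean zero, and $Az=\nabla_v\Phi_u/\sqrt\sigma$. Consequently
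\[
\calL(hM_u)=-M_u\,ASh,\qquad Sh:=h-z\cdot\av{zh}.
\]
The operator $S$ is self-adjoint. It satisfies $Sz_1=\kappa z_1$ and $Sz_i=0$ for $i\ge2$, and it is the identity on functions orthogonal to the $z_i$. Define
\begin{equation}\label{cperp}
a_i=\frac{\av{z_iA^{-1}z_i}}{\av{z_i^2}},\qquad\psi_i=\frac{A^{-1}z_i}{a_i}=z_i+\phi_i,\qquad\zeta=\av{z_1z_2\psi_2},\qquad c_\perp=1+\frac{\sqrt\sigma\,\zeta}l.
\end{equation}
The function $\psi_i$ has the same parity as $z_i$ in each of $z_2,\dots,z_d$. So $\phi_i$ is orthogonal to all affine functions. The $\psi_i$ with $i\ge2$ are the collision invariants of \cite{BC}, and $c_\perp=\av{v_1v_2\psi_2}/(l\av{v_2\psi_2})$ is the constant found there.

\begin{lemma}\label{spec}
The operator $G(\xi)$ has the same generalized eigenspaces in $X$ and in $L^2(M_u^{-1})$. The nonzero eigenvalues of $\calL$ are negative. The eigenvalue $0$ is semisimple, with projection
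\[
P(hM_u)=\Big(\av h+\sum_{i\ge2}\av{\psi_ih}z_i\Big)M_u.
\]
Identify $(m_0+m\cdot z)M_u\in\ker\calL$ with the pair $(m_0,m)$, where $m\perp\Omega$. Then $H_1(\xi):=P(\xi\cdot v)P$ is the symmetric matrix
\begin{equation}\label{H1}
H_1(\xi)=\xi\cdot u+\sqrt\sigma\begin{pmatrix}0&{}^t\xi_\perp\\ \xi_\perp&\zeta\xi_1I_{d-1}\end{pmatrix},\qquad\xi_\perp=(\xi_2,\dots,\xi_d).
\end{equation}
\end{lemma}

\begin{proof}
In either space, suppose that $(G-\lambda)g=g'$ and that $e^{a|v|}g'$ lies in the space for every $a$. Test the equation with $e^{2\min(a|v|,n)}g$ and take the real part. For large $|v|$, the potential of size $|v|^{2p-2}$ absorbs the terms coming from the weight and from the drift. The nonlocal term is a source which decays like $\nabla M_u$. Letting $n\to\infty$, we find that $e^{a|v|}g$ lies in the form domain. Since $M_u/M_0$ is a multiple of $e^{u\cdot v/\sigma}$, the first claim follows by induction along Jordan chains. The same argument applied to $A\psi_i=z_i/a_i$ shows that $P$ is bounded on $X$.

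If $ASh=-\lambda h\neq0$, then $0<\|\nabla Sh\|^2=-\lambda\av{h\overline{Sh}}$. Since $S\ge0$, this gives $\lambda<0$. The kernel consists of those $h$ for which $Sh$ is constant. As $\kappa>0$, it is spanned by $1,z_2,\dots,z_d$. The operator $P$ projects onto this kernel. Moreover $P\calL=0$, because $\av{\psi_iASh}=\av{z_iSh}/a_i=0$ for $i\ge2$. So $0$ is semisimple with projection $P$. Formula \eqref{H1} follows by parity.
\end{proof}

For small $\xi$, let $P(\xi)$ be the Riesz projection of $G(\xi)$ for the eigenvalues near $0$. The map $\pi(\xi)=PP(\xi)$ is an isomorphism from the range of $P(\xi)$ onto $\ker\calL$. Hence
\begin{equation}\label{red}
\pi(\xi)G(\xi)=H(\xi)\pi(\xi),\qquad H(\xi)=-iH_1(\xi)-H_2(\xi)+O(|\xi|^3),
\end{equation}
where $H$ is an analytic matrix acting on $\ker\calL$ and $H_2$ is quadratic in $\xi$.

We turn to the homogeneous flow. Note that $\ker\calL$ is the tangent space of $\calE$. For small $\gamma\in(0,1)$, Lemma \ref{spec} gives
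\begin{equation}\label{gap}
\|e^{\tau\calL}-P\|_{Y'\to X}\le C\tau^{-1/2}e^{-2\gamma\tau}.
\end{equation}
We write $C_\gamma(X)$ for the space of continuous $g:[0,\infty)\to X$ such that $e^{\gamma\tau}g$ is bounded, and likewise $C_\gamma(Y')$.

\begin{pro}\label{flow}
\begin{enumerate}
\item The set $\calB$ is open. The map $f\mapsto(\Pi f,\calS_\cdot f-\Pi f)$ is analytic from $\calB$ to $\calE\times C_\gamma(X)$.
\item Let $f\in\calB$, $R\in C_\gamma(Y')$ and $y(0)\in X$. The solution of $y'=\md Q(\calS_\tau f)y+R$ is the sum of an element of $T_{\Pi f}\calE$ and an element of $C_\gamma(X)$. Both depend analytically on $(f,R,y(0))$.
\item Let $V\in\mathcal V$ and $\mathcal F[f]=\int f(\sigma\log f+\Phi_{u[f]})\,\md v$. Every probability density $f\in X$ with $\mathcal F[f]<\mathcal F[M_0]$ lies in $\calB$, and so do its positive multiples.
\end{enumerate}
\end{pro}

\begin{proof}
Let $e\in\calE$, let $F\in e+C_\gamma(X)$ solve the homogeneous equation, and let $y'=\md Q(F)y+R$. Write this as $y'=\calL y+R'$, with $\calL=\md Q(e)$ and
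\[
\|R'\|_{Y'}\le\|R\|_{Y'}+Ce^{-\gamma\tau}\|y\|_X.
\]
Duhamel's formula, started from a large time, and \eqref{gap} show that $y$ is bounded. Then $R'\in C_\gamma(Y')$, and the same formula gives
\begin{equation}\label{split}
y\in\ker\calL\oplus C_\gamma(X).
\end{equation}

Put $\mathcal KR(\tau)=\int_0^\tau e^{-(\tau-\tau')(1+A_0)}R(\tau')\,\md\tau'$. The function $e+g$ is the homogeneous solution with datum $f$ if and only if
\[
g-e^{-\tau(1+A_0)}(f-e)-\mathcal K\big[g+\calN(e+g)-\calN(e)\big]=0.
\]
The left side is analytic from an open subset of $X\times\calE\times C_\gamma(X)$ to $C_\gamma(X)$. For $\dot e\in T_e\calE$ we have $\md\calN(e)\dot e=A_0\dot e$. So the differential in $(e,g)$ is
\[
y=\dot e+\dot g\ \longmapsto\ y-\mathcal K\big[(1+\md\calN(F))y\big],\qquad F=e+g.
\]
This equals $h\in C_\gamma(X)$ exactly when $y-h$ solves the linearized equation with zero datum and source $(1+\md\calN(F))h$. By \eqref{split} the differential is an isomorphism.

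The implicit function theorem at the constant solutions shows that all orbits starting near $\calE$ converge at rate $\gamma$. So all orbits starting in $\calB$ do. Applying the theorem at these orbits proves the first statement. The second follows by inverting the same differential, which depends analytically on $f$.

For the third statement, recall that the flow preserves positivity and that $\mathcal F$ decreases strictly except at equilibria. Its dissipation is $\sigma^2\int f|\nabla_v\log(f/M_{u[f]})|^2\md v$, cf.\ \cite{Li}. We have $\mathcal F[f]\ge-\sigma\log Z(\sigma,|u[f]|)$, with equality at $M_0$. Hence $|u[\calS_\tau f]|$ stays in a compact subset of $(0,\infty)$. By compactness of $Y\subset X$, the function $F=\calS_\tau f$ satisfies
\[
\frac{\md}{\md\tau}\|F\|_X^2\le-\|F\|_Y^2+C\|F\|_X^2\le-\frac12\|F\|_Y^2+C'\|F\|_{L^1}^2.
\]
So the orbit is global and bounded, and it is precompact by parabolic smoothing. By LaSalle's principle it has a limit point which is an equilibrium with $u\neq0$. This point lies in $\calE$. Since $\calB$ is open, $f\in\calB$. Finally, $Q$ is homogeneous of degree one.
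\end{proof}

\section{Symmetrizers and energy estimates}\label{sym}

The operator $\calL$ need not be dissipative for the scalar product of $X$, in which transport is skew-symmetric. We therefore let the scalar product depend on the frequency.

\begin{lemma}\label{lyap}
\begin{enumerate}
\item Suppose that $G+A_0$ is of lower order and that the eigenvalues of $G$ have negative real parts. For $C$ large, the operator $B[G]=I+C\int_0^\infty e^{\tau G^*}e^{\tau G}\md\tau$ satisfies
\[
-(B[G]G+G^*B[G])\ge1+A_0.
\]
Moreover $B[G]-I$ is bounded from $X$ to $Y$ and from $Y'$ to $X$, and it depends smoothly on $G$.
\item There are operators $J_j$, self-adjoint on $X$ and bounded on $X$, $Y$ and $Y'$, such that $B_\infty(\xi)=I+C_0|\xi|^{-2}\sum_j\xi_jJ_j$ satisfies, for large $|\xi|$,
\[
\tfrac12\le B_\infty\le2,\qquad-(B_\infty G(\xi)+G(\xi)^*B_\infty)\ge\tfrac12(1+A_0).
\]
\end{enumerate}
\end{lemma}

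\begin{proof}
In the first case $-(B[G]G+G^*B[G])=C-G-G^*$. The mapping properties follow from \eqref{sg} for $G$ and $G^*$. For the smoothness, note that $e^{\tau G}$ is holomorphic in $G+A_0$, so that its derivatives also satisfy \eqref{sg} by Cauchy's estimates.

In the second case let $J_j$ act on $\tilde f$ as $\delta^{-1}\sin(\delta D_j)$, where $D_j=-i\partial_{v_j}$. This is a finite difference, so it is bounded on $X$ and $Y$, and by duality on $Y'$. We have $i[J_j,v_j]=\cos(\delta D_j)\ge1-\delta^2D_j^2/2$, and $J_j$ commutes with the other $v_k$. By \eqref{coer},
\[
-(B_\infty G+G^*B_\infty)\ge(1+A_0)-\frac{C_0\delta^2}2\sum_jD_j^2-\frac{C_\delta}{|\xi|}(1+A_0).
\]
Choose $\delta$ small and then $|\xi|$ large.
\end{proof}

A \emph{symbol} is a function $a(\Omega,\xi)$, with values in the bounded operators between two Hilbert spaces, such that $a$ and all its derivatives in $\Omega$ are bounded and uniformly Lipschitz in $\xi$. By the holomorphic functional calculus, the square root of a uniformly positive symbol is a symbol.

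\begin{pro}\label{symm}
Assume \eqref{stab}. There is a self-adjoint $B(\Omega,\xi)=I+K\ge c>0$ such that $K$ and $\xi_jK$ are symbols on each of $X$, $Y$ and $Y'$. The symbol $\calD=-(BG+G^*B):Y\to Y'$ satisfies
\[
\calD=\sum_jC_j^*C_j,\qquad\calD\ge c(1+A_0)-C,
\]
for finitely many symbols $C_j$ defined on $Y$.
\end{pro}

\begin{proof}
We start with the matrix $H$ of \eqref{red}, using the Euclidean structure of the coordinates $(m_0,m)$. Let $|\omega|=1$, and let $\varpi$ be the eigenprojection of $H_1(\omega)$ for an eigenvalue $c_1$. For every eigenvalue $\nu$ of $\varpi H_2(\omega)\varpi$ on the range of $\varpi$, the matrix $H(k\omega)$ has an eigenvalue $-ic_1k-\nu k^2+o(k^2)$, see \cite[II.2.3]{Kato}. So \eqref{stab} gives $\re\nu>0$.

We claim that $\varpi H_2(\omega)\varpi$ is normal. It commutes with the orthogonal maps that fix $\Omega$ and $\omega$. If $\omega\ne\pm\Omega$, the eigenspaces of \eqref{H1} are two lines and, for $d\ge3$, the space $\{m_0=0,\ m\perp\omega\}$. On each of them the matrix is scalar. If $\omega=\pm\Omega$, then $H_2(\omega)$ is scalar on $\{m=0\}$ and on $\{m_0=0\}$. This proves the claim. It follows that $\varpi(H_2+H_2^*)\varpi$ is positive definite on the range of $\varpi$.

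The off-diagonal blocks of $H_2+H_2^*$ can be cancelled by a commutator with $H_1$. Thus there is a Hermitian $\Sigma_1$ such that
\[
H_2(\omega)+H_2(\omega)^*+i[\Sigma_1,H_1(\omega)]>0.
\]
This condition is open in $(\Omega,\omega)$ and convex in $\Sigma_1$. By a partition of unity we may take $\Sigma_1$ smooth in $(\Omega,\omega)$. Put $\Sigma=I+|\xi|\Sigma_1(\Omega,\xi/|\xi|)$. Then
\[
-(\Sigma H+H^*\Sigma)=|\xi|^2\calD_0,
\]
where, for small $\xi$, the matrix $\calD_0$ is positive definite and smooth in $(\Omega,|\xi|,\xi/|\xi|)$ up to $|\xi|=0$. In particular $\Sigma$ and $|\xi|\calD_0^{1/2}$ are Lipschitz in $\xi$, and so are their derivatives in $\Omega$.

For small $\xi$, Lemma \ref{lyap} applies to $G'=G(1-P(\xi))-P(\xi)$. Set
\[
B_0=(1-P(\xi))^*B[G'](1-P(\xi))+\pi^*\Sigma\pi.
\]
This operator is uniformly positive, and
\[
-(B_0G+G^*B_0)=(1-P(\xi))^*\calD'(1-P(\xi))+|\xi|^2\pi^*\calD_0\pi,\qquad\calD'\ge1+A_0.
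\]
On a compact annulus in $\xi$ we use $B_1=B[G(\xi)]$, which is defined thanks to \eqref{stab}. For large $\xi$ we use $B_\infty$.

Finally let $B=\chi_0^2B_0+\chi_1^2B_1+\chi_\infty^2B_\infty$, where the $\chi$'s are smooth functions of $\xi$, supported in the three regions, whose squares add up to $1$. Each form bounded below by $c(1+A_0)$ is factorized by conjugating with $(1+A_0)^{-1/2}$ and taking the square root. The lower bound on $\calD$ holds because $P(\xi)$ maps $X$ to $Y$.
\end{proof}

From now on $\Omega=\Omega(t,x)$ is smooth on $[0,T]\times\T^d$, and $\calT=\partial_t+v\cdot\nabla_x$. For functions of $(x,v)$, the norms of $X$, $Y$ and $Y'$ include an $L^2$ norm in $x$. Let $\Lambda$ be the Fourier multiplier in $x$ given by
\[
\Lambda(k)=e^{\varrho(t)|k|}(1+\eps|k|)^q,\qquad q>d/2.
\]
We distinguish two cases.
\begin{itemize}
\item In the \emph{stable case}, \eqref{stab} holds, $\varrho=0$ and $T_*=T$.
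\item In the \emph{analytic case}, $\Omega$ is analytic near $t=0$, $\varrho(t)=\varrho_0-K_0t$ and $T_*=\varrho_0/2K_0$. Here $K_0$ is large and $\varrho_0$ is small.
\end{itemize}
We have $\Lambda(k+n)\le\Lambda(k)\Lambda(n)$ and $|\Lambda(k+n)-\Lambda(k)|\le(\Lambda(n)-1)\Lambda(k)$. Let $a(t,x)$ be an operator-valued coefficient, smooth in the first case and analytic in the second. Expanding $a$ in a Fourier series, we see that $\Lambda a\Lambda^{-1}$ is uniformly bounded on each Sobolev space in $x$, and that
\begin{equation}\label{comm}
\|[\Lambda,a]g\|\le C(\varrho+\eps)\|\Lambda g\|
\end{equation}
in the norms between which $a$ acts.

\begin{pro}\label{energy}
In both cases, for small $\eps$ and $t\le T_*$, there is a quadratic form $E=E(t,g)$, uniformly equivalent to $\|\Lambda g\|_X^2$, with the following property. If $\eps\calT g=\calL_{\Omega(t,x)}g+R$ and $\Lambda g$ is smooth in $x$, then
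\begin{equation}\label{en}
\eps\frac{\md E}{\md t}\le C\theta E+\frac C\theta\|\Lambda R\|_{Y'}^2\qquad\text{for all }\theta\in[\eps,2].
\end{equation}
\end{pro}

\begin{proof}
\emph{Stable case.} For a symbol $a$, put $\Op(a)w=\sum_ke^{ik\cdot x}a(\Omega(t,x),\eps k)\hat w_k$. We can write $\Op(a)=\sum_ne^{in\cdot x}\hat a_n(\eps D_x)$, where the bounds and the Lipschitz constants of the $\hat a_n$ decay faster than any power of $|n|$. Moreover $\hat a(\eps D_x)e^{in\cdot x}=e^{in\cdot x}\hat a(\eps D_x+\eps n)$. Therefore $\Op(a)$ is bounded on $L^2$, and
\[
\Op(a)\Op(a')=\Op(aa')+O(\eps),\qquad\Op(a)^*=\Op(a^*)+O(\eps).
\]
Also $\eps D_{x_j}\Op(K)=\Op(\xi_jK)+O(\eps)$.

Let $w=\Lambda g$ and $E=\re(\Op(B)w,w)_X$. Using the symbol $B^{1/2}$ we see that $E\simeq\|w\|_X^2$. By \eqref{comm} applied to $\calL+A_0$, the function $w$ solves the same equation as $g$, with a source $R'$ such that $\|R'\|_{Y'}\le\|\Lambda R\|_{Y'}+C\eps\|w\|_X$. Transport is skew-symmetric for the part $I$ of $B$. The rules above then give
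\[
\eps\frac{\md E}{\md t}\le-\re(\Op(\calD)w,w)+C\eps\|w\|_Y^2+C\|\Lambda R\|_{Y'}\|w\|_Y.
\]
The two properties of $\calD$ in Proposition \ref{symm} yield
\[
\re(\Op(\calD)w,w)\ge-C\eps\|w\|_Y^2,\qquad\re(\Op(\calD)w,w)\ge c\|w\|_Y^2-C\|w\|_X^2.
\]
For the second inequality, factorize $\calD+C-\frac c2(1+A_0)$ as before.

Combine the two inequalities with weights $1-\theta$ and $\theta$. For $C_1\eps\le\theta\le1$, with $C_1$ large, we obtain
\[
\eps\frac{\md E}{\md t}\le-\frac{c\theta}2\|w\|_Y^2+C\theta\|w\|_X^2+C\|\Lambda R\|_{Y'}\|w\|_Y.
\]
This implies \eqref{en} for these $\theta$. The remaining values follow by enlarging $C$.

\emph{Analytic case.} Let $g^\parallel=Pg$ and $g^\perp=g-Pg$, with $P=P_{\Omega(t,x)}$. Then
\[
\partial_tg^\parallel=\mathcal P_1g+\frac1\eps PR,\qquad\calT g^\perp=\frac1\eps(\calL-P)g^\perp+\mathcal P_2g+\frac1\eps(1-P)R,
\]
where $\mathcal P_1g=(\partial_tP)g-Pv\cdot\nabla_xg$ and $\mathcal P_2g=-\mathcal P_1g-\Div_x(vPg)$. Since $P$ maps $Y'$ to $Y$, these are first order operators in $x$ whose coefficients are analytic and bounded on $X$.

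Let $B'=B[\calL-P]$, $w^\parallel=\Lambda g^\parallel$, $w^\perp=\Lambda g^\perp$, and
\[
E=\|w^\parallel\|_X^2+(B'w^\perp,w^\perp)_X,\qquad E_1=\|w^\parallel\|^2_{H^{1/2}(\T^d;X)}+\|w^\perp\|^2_{H^{1/2}(\T^d;X)}.
\]
The operators $\mathcal P_1$, $\mathcal P_2$ and $\partial_tB'$ contribute at most $CE_1$ to $\md E/\md t$. So does the transport of $w^\perp$, because $v\cdot\nabla_x$ is skew-symmetric and $(B'-I)v_j$ is bounded on $X$. The derivative $\partial_t\Lambda=-K_0|D_x|\Lambda$ contributes at most $-K_0E_1+CK_0E$, because $B'\ge I$ and $[(1+|D_x|^2)^{1/4},B']$ is bounded on $L^2$. By Lemma \ref{lyap} and \eqref{comm},
\begin{align*}
\eps\frac{\md E}{\md t}\le{}&-\big(1-C(\varrho_0+\eps)\big)\|w^\perp\|_Y^2+\eps(C-K_0)E_1+CK_0\eps E\\
&+C\|\Lambda R\|_{Y'}\big(\|w^\parallel\|_X+\|w^\perp\|_Y\big).
\end{align*}
The constant $C$ is independent of $K_0$ and of small $\varrho_0$. Taking $K_0\ge C$ and $\varrho_0$ small gives \eqref{en}.
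\end{proof}

\section{The fluid limit}\label{limit}

We first record the local theory for fixed $\eps$. The equation $\eps\calT g+A_0g=R$ is solved mode by mode in $x$. Its solution is bounded in $C_tX\cap L^2_tY$ by the datum and the $L^2_tY'$ norm of $R$, uniformly in the frequency. For $q>d/2$, the map $\calN$ is locally Lipschitz from $H^q(\T^d;X)\cap\{\rho>0\}$ to $H^q(\T^d;Y')$, and it satisfies the usual tame estimates.

A contraction argument therefore gives, for data smooth in $x$, a unique local solution which belongs to $C_tH^q(\T^d;X)\cap L^2_tH^q(\T^d;Y)$ for all $q$. It continues as long as one of these $H^q(\T^d;X)$ norms and $1/\rho$ stay bounded. Testing with the negative part shows that nonnegativity is preserved.

\begin{pro}\label{approx}
Let the data be as in Theorem \ref{main1}, and let $N\ge1$. There are $\gamma>0$ and
\[
f^a(t)=\sum_{n=0}^N\eps^n\big(f_n(t)+g_n(t/\eps)\big),\qquad f_0=\rho M_{l\Omega},\qquad g_0(\tau)=\calS_\tau\fin-\Pi\fin,
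\]
with $f_n$ bounded in $C^\infty([0,T]\times\T^d;X)$ and $g_n$ bounded in $C^\infty(\T^d;C_\gamma(X))$, such that
\[
f^a(0)=\fe(0),\qquad\eps\calT f^a-Q(f^a)=O(\eps^{N+1})\quad\text{in }C^\infty(\T^d;Y'),
\]
uniformly on $[0,T]$. For analytic data and small times, these bounds hold on a fixed complex neighbourhood of $\T^d$.
\end{pro}

\begin{proof}
We regard $h^\eps$ as a parameter ranging in a bounded set. The coefficient of $\eps^n$ in $Q(\sum\eps^kf_k)$ is $\md Q(f_0)f_n+Q_n(f_0,\dots,f_{n-1})$, where $Q_1=0$ and $Q_n$ involves only derivatives of $\calN$. The outer equations are
\begin{equation}\label{outer}
\calL f_n=\calT f_{n-1}-Q_n(f_0,\dots,f_{n-1}),\qquad n\ge1.
\end{equation}
They determine $(1-P)f_n$, provided that $P$ annihilates the right side.

A derivative $\partial f_0$ lies in $\ker\calL$ and has coordinates $(\partial\rho,\rho\,\partial u/\sqrt\sigma)$. By \eqref{H1} and \eqref{cperp}, the condition $P\calT f_0=0$ is exactly \eqref{fluid}.

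The condition at order $n+1$ is $P\calT f_n=PQ_{n+1}$. It is a system for $Pf_n$ with principal part $\partial_t+H_1(\nabla_x)$, and we claim that it is linear. For $n\ge2$, the term $Q_{n+1}$ is affine in $f_n$. For $n=1$ the only quadratic term is $\frac12P\,\md^2Q(f_0)(Pf_1,Pf_1)$. It vanishes, as one sees by differentiating $Q=0$ twice along a curve in $\calE$ and applying $P$.

Thus $Pf_n$ solves a linear symmetric hyperbolic system in the Euclidean vector bundle $\R\times\Omega(t,x)^\perp$. It exists on the whole of $[0,T]$, for any choice of $Pf_n(0)$.

The inner profiles are $F_0=\calS_\tau\fin$ and the solutions of
\begin{equation}\label{inner}
\partial_\tau F_n=\md Q(F_0)F_n+Q_n(F_0,\dots,F_{n-1})-v\cdot\nabla_xF_{n-1},
\end{equation}
with $F_1(0)=h^\eps$ and $F_n(0)=0$ for $n\ge2$. By \eqref{outer}, the polynomials $p_n(\tau)=\sum_{k\le n}\tau^k\partial_t^kf_{n-k}(0)/k!$ solve the same hierarchy with $p_0=\Pi\fin$ in place of $F_0$. Set $g_n=F_n-p_n$.

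Suppose that $f_k$ and $g_k$ have been constructed for $k<n$, and provisionally take $Pf_n(0)=0$. Subtracting the equations for $F_n$ and $p_n$ gives
\[
\partial_\tau g_n-\md Q(F_0)g_n\in C^\infty(\T^d;C_\gamma(Y')),
\]
after a slight decrease of $\gamma$ to absorb powers of $\tau$. By Proposition \ref{flow}, $g_n$ converges exponentially to an element of $\ker\calL$, smoothly in $x$. We redefine $Pf_n(0)$ to be this limit. This adds the limit to $p_n$ and leaves $F_n$ unchanged. The new $g_n$ therefore decays, and the induction continues.

By construction $f^a(0)=\fe(0)$. Also $\rho[f^a]=\rho+O(\eps)$, because $\rho[g_0]=0$. The residual of $f^{\rm out}=\sum\eps^nf_n$ is $O(\eps^{N+1})$. With $g=\sum\eps^ng_n(\tau)$, the residual of $f^a$ differs from it by
\[
(\partial_\tau+A_0+\eps v\cdot\nabla_x)g-\calN\big(f^{\rm out}(\eps\tau)+g\big)+\calN\big(f^{\rm out}(\eps\tau)\big).
\]
For fixed $\tau$, the Taylor coefficients of this expression in $\eps$ vanish up to order $N$, by \eqref{inner}. Its derivative of order $N+1$ is $O((1+\tau)^{N+1}e^{-\gamma\tau})$ for $\eps\tau\le T$. Taylor's formula gives the claim.

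For analytic data, the maps in Proposition \ref{flow} preserve analyticity in $x$. The Cauchy--Kovalevskaya theorem applies to \eqref{fluid} and to the finitely many systems for $Pf_n$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main1})]
In the stable case take $q>j+d/2$. In the analytic case take $q=d$. Let $N>q+2$ and write $\fe=f^a+g$. Then $g(0)=0$ and $\eps\calT g=\calL g+R$, where
\[
R=\calN(f^a+g)-\calN(f^a)-\md\calN(f_0)g+O(\eps^{N+1}).
\]
We have $\Lambda(k+n)\le C(\Lambda(k)e^{\varrho|n|}+e^{\varrho|k|}\Lambda(n))$ and $\sum_k(1+\eps|k|)^{-2q}\le C\eps^{-d}$. Hence products satisfy
\[
\|\Lambda(aa')\|\le C\eps^{-d/2}\|\Lambda a\|\,\|\Lambda a'\|.
\]
Put $\theta(t)=\eps+e^{-\gamma t/\eps}$. Then $f^a-f_0=O(\theta)$ in the smooth norms, or in the analytic ones in the analytic case. Expand $1/\rho[f^a+g]$ in a geometric series. We find that, as long as
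\begin{equation}\label{boot}
\|\Lambda g\|_X\le\eps^{1+d/2},
\end{equation}
the density is bounded below and $\|\Lambda R\|_{Y'}\le C\theta\|\Lambda g\|_X+C\eps^{N+1}$. Proposition \ref{energy} gives
\[
\eps\frac{\md E}{\md t}\le C\theta E+C\eps^{2N+1}.
\]
Since $\int_0^T\theta\,\md t\le\eps(T+1/\gamma)$, Gronwall's lemma yields $\|\Lambda g\|_X\le C\eps^N$. For small $\eps$ this improves \eqref{boot}, so the solution continues up to $T_*$.

In the analytic case, the local contraction argument starting from a time $t_0$ is run for $g$ with the frozen weight $\Lambda(t_0)$. Its time of existence is uniform under \eqref{boot}. As $\varrho$ decreases strictly, $\Lambda g$ is smooth in $x$ for $t>t_0$. This justifies the use of \eqref{en}.

Finally, $\|g\|_{C^j(\T^d;X)}\le C\eps^{-q}\|\Lambda g\|_X\le C\eps^2$. In the analytic case this holds for every $j$, because $\varrho\ge\varrho_0/2$. Since $f^a=f_0+g_0(t/\eps)+O(\eps)$, we obtain \eqref{rate}.
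\end{proof}

\begin{remark}
The rate is optimal for every nonconstant fluid solution. For fixed $t>0$ the proof gives $\fe-f_0=\eps f_1+O(\eps^2)$, with
\[
\calL f_1=\calT f_0=f_0\Big(\partial_t\log\rho+v\cdot\nabla_x\log\rho+\frac{v\cdot\partial_tu}\sigma+\frac{v\cdot(v\cdot\nabla_x)u}\sigma\Big).
\]
If this vanishes on a time interval, then $\nabla_xu$ is antisymmetric, so $u=u(t)$ on the torus. By periodicity $\nabla_x\log\rho=-u'(t)/\sigma$ must vanish, and the solution is constant.
\end{remark}

\begin{proof}[Proof (of Theorem \ref{main2})]
By \eqref{coer}, $s^*=\sup s$ is finite. Choose $\xi\in\mathbb Q^d$ with $\lambda:=s(\xi)>s^*/2$, and choose $a\in(s^*,2\lambda)$. Note that $\xi\ne0$. We have
\[
\|e^{\tau G(\xi')}\|_{X\to X}\le Ce^{a\tau}\qquad\text{for all }\xi'\in\R^d.
\]
This follows from \eqref{sg} for bounded $\xi'$, and from the second part of Lemma \ref{lyap} for large $\xi'$.

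Take $\eps_n\to0$ with $\xi/\eps_n\in\mathbb Z^d$. We look for solutions $M_u+g(t/\eps_n,\xi\cdot x/\eps_n,v)$. Then $g(\tau,y,v)$, with $y\in\T$, solves an equation independent of $n$:
\[
\partial_\tau g+(\xi\cdot v)\partial_yg=\calL g+R(g),\qquad\|R(g)\|_{H^1(\T;Y')}\le C\|g\|^2_{H^1(\T;X)}\quad\text{for small }g.
\]
Choose $\phi\in C_c^\infty$ with a nonzero component on the generalized eigenspaces of $G(\xi)$ for the eigenvalues of real part $\lambda$. Put $g_1=\re(e^{iy}e^{\tau G(\xi)}\phi)$. These eigenspaces are finite dimensional, and the other component grows more slowly. So there is $k\ge0$ such that, with $\mu(\tau)=(1+\tau)^ke^{\lambda\tau}$,
\[
\|g_1\|_{H^1(\T;X)}\le C_1\mu\quad\text{for all }\tau,\qquad\|g_1\|_{L^1}\ge c_1\mu\quad\text{for large }\tau.
\]

Let $g(0)=\delta g_1(0)$. By \eqref{coer}, a source acting during a unit time interval contributes at most a constant times its supremum in $H^1(\T;Y')$. This contribution is then propagated with the bound $Ce^{a\tau}$. Since $a<2\lambda$, summing over unit intervals gives
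\[
\|g-\delta g_1\|_{H^1(\T;X)}\le C_2\delta^2\mu^2,
\]
as long as $\|g\|_{H^1(\T;X)}\le2C_1\delta\mu$ and $\delta\mu$ is small. By continuity, the solution exists and satisfies this estimate while $\delta\mu\le\delta_0$, for a small fixed $\delta_0\le1$.

Take $\delta_n=\delta_0/\mu(t_n/\eps_n)$. Then $\|g(t_n/\eps_n)\|_{L^1}\ge c_1\delta_0-C\delta_0^2$, which is positive if $\delta_0$ is small. The data are nonnegative for large $n$, because $\phi$ has compact support.
\end{proof}

\section{Examples}\label{ex}

We use the notation $z$, $\av\cdot$, $\|\cdot\|$, $A$, $S$ of Section \ref{lin} and that of \eqref{cperp}. Lebesgue norms are taken with respect to $M_u$. We first show that nearly Gaussian equilibria are stable. The third hypothesis below allows $\kappa$ to tend to zero, as it does at the phase transition.

\begin{lemma}\label{crit}
Consider a sequence of triples $(V,\sigma,l)$ satisfying \eqref{growth}, \eqref{nondeg} and the following conditions.
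\begin{enumerate}
\item The moments of $z$ converge to those of a nondegenerate Gaussian, and $\|h-\av h\|\le C\|\nabla h\|$ with a uniform constant.
\item The functions $r_i=Az_i-z_i/\av{z_i^2}$ satisfy $\|r_i\|_{L^4}\le\delta$, where $0<\delta\to0$.
\item The number $\Theta=|\av{z_2^2\phi_1}|+|\av{z_1z_2\phi_2}|$ satisfies $\Theta^2/\kappa\to0$.
\end{enumerate}
Then \eqref{stab} holds for all but finitely many terms of the sequence. The first two conditions alone imply $a_i=\av{z_i^2}+O(\delta)$ and $\|\phi_i\|_{L^4}=O(\delta)$.
\end{lemma}

\begin{proof}
Interpolating $e^{-\tau A}-\av\cdot$ between $L^2$ and $L^\infty$ shows that $A^{-1}$ is uniformly bounded on mean zero functions in $L^4$. Since $A^{-1}z_i=\av{z_i^2}(z_i-A^{-1}r_i)$, the last assertion follows.

Let $hM_u$, with $\|h\|=1$, be an eigenfunction of $G(\xi)$ for an eigenvalue $\lambda$ with $\re\lambda\ge-\delta^2$. Put $\mu=\lambda+i\xi\cdot u$ and $k=\sqrt\sigma\,\xi$. Write $h=h_0+g$, where $h_0=m_0+m\cdot z$ with $m\in\mathbb C^d$, and $g$ is orthogonal to the affine functions. Then
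\begin{equation}\label{eig}
(\mu+ik\cdot z)h+ASh=0,\qquad Sh=m_0+\kappa m_1z_1+g.
\end{equation}
Let $\calI=\kappa|m_1|^2+\|\nabla g\|^2$ and $\varsigma=|\mu|+|k|$. We test \eqref{eig} with three functions.

First we test with $h$. Since $\av{gAz_i}=\av{gr_i}$, we obtain $\calI\le\delta^2+C\delta\|g\|$. Hence $\|g\|\le C\delta$ and $\|h_0\|\ge1/2$.

Next we test with $\chi=(\mu+ik\cdot z)h_0$. A product of two nonzero affine functions is nonzero, so compactness and the convergence of the moments give $\|\chi\|\ge c\varsigma$. The test gives $\|\chi\|^2\le C\varsigma^2\|g\|+C\varsigma\sqrt\calI$. Therefore
\begin{equation}\label{kaw}
\varsigma^2\le C\calI.
\end{equation}

Finally we test with $h'=h+m\cdot\phi=m_0+m\cdot\psi+g$. Since $A\psi_i=z_i/a_i$,
\[
\re\av{\overline{h'}ASh}=\frac{\av{z_1^2}}{a_1}\kappa|m_1|^2+\|\nabla g\|^2+\kappa\re\big(m_1\av{\bar gr_1}\big)\ge\frac\calI2.
\]
Since the $\phi_i$ are orthogonal to affine functions,
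\[
\re\av{\overline{h'}(\mu+ik\cdot z)h}=\re\mu+O(\delta\varsigma\|g\|)+\re\Big(i\sum_{j,n}\bar m_jm_n\av{\phi_j\,z_n\,k\cdot z}\Big).
\]
In the last sum the diagonal terms are real and do not contribute. The terms with distinct $j,n\ge2$ vanish by parity. The remaining ones are $O(\Theta\varsigma|m_1|)$. Using \eqref{kaw}, we arrive at
\[
\re\mu+\frac\calI2\le C\Big(\delta+\frac\Theta{\sqrt\kappa}\Big)\calI.
\]
Eventually, therefore, $\re\lambda=\re\mu\le-\calI/4\le-c|k|^2$. We conclude that $s(\xi)\le-\min(\delta^2,c\sigma|\xi|^2)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main3}, statement 2)]
For $l>0$, the minimizers of $\Phi_{le_1}$ are points $re_1$ with $r>0$ and $r+V'(r)=l$. By \eqref{SP}, such an $r$ lies strictly between $l$ and $r_0$ when $l\ne r_0$. Since $\sigma\partial_lZ=Z\int(v_1-l)M_{le_1}\md v$, the derivative $\partial_lZ$ has the sign of $r_0-l$ for fixed $l$ and small $\sigma$. So the critical point exists and tends to $r_0$ as $\sigma\to0$.

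The function $\Phi_{r_0e_1}$ has the unique minimizer $r_0e_1$, with Hessian $\mathcal H={\rm diag}(1+V''(r_0),1,\dots,1)$. Hence $\Phi_u$ has a minimizer $\bar v\to r_0e_1$, and $\Phi_u(v)-\Phi_u(\bar v)\ge c|v-\bar v|^2$. By Laplace's method, the moments of $(v-\bar v)/\sqrt\sigma$ converge to those of the centred Gaussian with covariance $\mathcal H^{-1}$. Since $\av v=u$, we get $u-\bar v=o(\sqrt\sigma)$. So $z$ has the same limit, and $Az=\mathcal Hz+o(1)$ in $L^4$. Thus we can take $\delta\to0$, while $\kappa\to V''(r_0)/(1+V''(r_0))>0$.

It remains to prove the uniform Poincar\'e inequality. Then $\Theta=O(\delta)$, and Lemma \ref{crit} applies. For real $h$, expanding $\int|\partial_{v_i}(h\sqrt{M_u})|^2\md v\ge0$ gives
\[
\|\partial_{z_i}h\|^2\ge\av{w_ih^2},\qquad w_i=\frac{|\partial_{v_i}\Phi_u|^2}{4\sigma}-\frac12\partial^2_{v_i}\Phi_u.
\]
The critical points of $\Phi_{r_0e_1}$ other than $r_0e_1$ form a compact subset, possibly empty, of the open negative $v_1$ axis. At these points $\partial_{v_2}^2\Phi_{r_0e_1}=r_0/v_1<0$.

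For a small fixed $c_0>0$, the function $w=w_2+c_0\sum_{i\ne2}w_i$ is therefore bounded below by a positive constant near this set. Near $\bar v$ it is at least $c|z|^2-C$. Elsewhere it is at least $1$ for small $\sigma$, by \eqref{growth}. Hence, for a fixed $R_0$,
\[
c\|h\|^2\le\|\nabla h\|^2+C\av{h^2\mathbf 1_{|z|\le R_0}}.
\]
On this ball the density of $z$ is bounded above and below. We subtract from $h$ its mean on the ball and use the Poincar\'e inequality there.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main3}, statement 3)]
Rescaling $v$ by $\sqrt{\alpha/\beta}$ reduces the problem to $V=\alpha V_{1,1}$. It suffices to check the conditions of Lemma \ref{crit} along any sequence with $\alpha\to0$ and $0<\sigma<\sigma_0(\alpha)$.

The law of $z$ is proportional to $e^{-|z|^2/2-\alpha W}$, where $W=W_0+lW_1+l^2z_1^2$ and
\[
W_0=\frac{l^2-1}2|z|^2+\frac\sigma4|z|^4,\qquad W_1=\frac{l^2-1}{\sqrt\sigma}z_1+\sqrt\sigma\,z_1|z|^2.
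\]
The Hessian of $|z|^2/2+\alpha W$ is at least $1-\alpha\ge1/2$. By the Bakry--\'Emery criterion \cite{BGL}, the Poincar\'e constant and all moments of the centred variable $z$ are uniformly bounded, and
\begin{equation}\label{BE}
|\nabla e^{-\tau A}h|\le e^{-\tau/2}e^{-\tau A}|\nabla h|.
\end{equation}

We have $Az_2=z_2+\alpha(|v|^2-1)z_2$ and $\av{z_2Az_2}=1=\av{z_2^2}$. It follows that $\av{z_2^2|v|^2}=1$. Hence $\sigma\le\sigma\av{z_2^4}\le1$, and the triangle inequality gives $|1-l|\le C\sqrt\sigma$. So $l$ and the coefficients of $W_0$ and $W_1$ are bounded. Since $Az=z+\alpha\nabla W$, we have $\kappa=\alpha\av{z_1\partial_1W}=O(\alpha)$. We can therefore take $\delta=O(\alpha)$.

For $|t|\le l$, let $\av\cdot_t$ be the mean obtained on replacing $W$ by $W_0+tW_1+t^2z_1^2$. This polynomial is at least $-C(1+|z|^2)$, because
\[
t^2z_1^2+t\sqrt\sigma z_1|z|^2+\frac\sigma4|z|^4=\Big(tz_1+\frac{\sqrt\sigma}2|z|^2\Big)^2.
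\]
So the moments of $\av\cdot_t$ converge to those of the standard Gaussian, uniformly in $t$. This gives the first condition, and also $a_i=1+O(\alpha)$.

The measure $\av\cdot_0$ is radial. Differentiating in $t$, we see that an odd function bounded by a fixed polynomial has mean $\av\cdot=O(l)$. The function $t\mapsto\av{z_2^2-z_1^2}_t$ is even, vanishes at $0$, and equals $\kappa$ at $l$. Its second derivative is
\[
-2\alpha\,{\rm Cov}_t(z_2^2-z_1^2,z_1^2)+O(\alpha^2)=(4+o(1))\alpha.
\]
Therefore $\kappa=(2+o(1))\alpha l^2$.

To bound $\Theta$, let $\mathsf p$ be $z_2^2$ or $z_1z_2$, and let $y=A^{-1}(\mathsf p-\av{\mathsf p})$. By \eqref{BE}, the function $e^{-\tau A}|z|$ is $1$-Lipschitz, and it has bounded mean. A second use of \eqref{BE} gives $|\nabla y|\le C(1+|z|)$, and hence $|y|\le C(1+|z|)^2$.

Since $\mathsf p$ is even, the function $\check y(z)=y(-z)$ satisfies
\[
A(y-\check y)=-2\alpha l\,\nabla W_1\cdot\nabla\check y.
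\]
The odd function $y-\check y$ has mean $O(l)$, so $\|y-\check y\|=O(l)$. Now $A\phi_i=(1/a_i-1)z_i-\alpha\partial_iW$. Up to the term $-\alpha l\partial_iW_1$, this is $\alpha$ times an odd polynomial with bounded coefficients. Splitting $y$ into its even and odd parts, we obtain
\[
\av{\mathsf p\,\phi_i}=\av{yA\phi_i}=O(\alpha l).
\]
Thus $\Theta^2/\kappa=O(\alpha)$, which is the third condition.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main3}, statement 4)]
We use the potentials $V^\eta$ of \eqref{barrier}, which belong to $\mathcal V$ by Proposition \ref{inV}. Let $\sigma_1=\mu_d^2$ be the threshold of $V_{1,1}$. We shall first fix $\sigma<\sigma_1$ close to $\sigma_1$, and then let $\eta\to0$.

For fixed $\sigma$, the function $Z$ of $V^\eta$ converges to that of $V_{1,1}$ in $C^2_{\rm loc}$. So the critical point $l$ exists for small $\eta$, and $l$, $\kappa$ and the moments converge to their values for $V_{1,1}$. For $V_{1,1}$ we have $l\to0$ as $\sigma\nearrow\sigma_1$, by \cite[Section 2]{BC}. We may thus assume that $\sigma_1/2\le\sigma<\sigma_1$ and $l\le1$.

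\emph{Step 1: a Poincar\'e inequality on each side of the barrier.} Let $\varphi=\mathbf 1_{|v|>2}-\av{\mathbf 1_{|v|>2}}$. We claim that, uniformly in $\sigma$ and $\eta$,
\begin{equation}\label{two}
\min_a\|y-a\varphi\|\le C\|\nabla y\|\qquad\text{if }\av y=0.
\end{equation}
Let $y_-$ and $y_+$ be the averages of $y$ on $\{|v|<1\}$ and $\{3<|v|<4\}$. Consider first the weight without the barrier. On the balls $\{|v|<r\}$, $1\le r\le2$, the $L^2$ norm of $y-y_-$ is uniformly controlled by that of $\nabla y$. The same holds for $y-y_+$ on the sets $\{|v|>r\}$, $2\le r\le3$, by the Poincar\'e inequality on annuli and the confinement at infinity.

On each side of $|v|=2$ the factor $e^{-b_\eta/\sigma}$ is monotone in $|v|$. So it is an average of indicator functions of such sets. Averaging the squared inequalities gives \eqref{two}.

The function $A^{-1}z_2$ is odd in $z_2$, hence orthogonal to $\varphi$. So \eqref{two} bounds it in $L^2$. Moreover $a_2\ge\av{z_2^2}/\av{z_2Az_2}=1$ by the Cauchy--Schwarz inequality. Hence $\|\psi_2\|\le C$ and $|\zeta|\le C_1$, with $C$ and $C_1\ge1$ independent of $\sigma$ and $\eta$.

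\emph{Step 2: the damping rate of a sound wave.} Choose
\[
\omega=(\omega_1,\omega_2,0,\dots,0),\qquad\omega_1=-\zeta-\frac1{2C_1},\qquad\omega_2=\sqrt{1-\zeta\omega_1}.
\]
Note that $\zeta\omega_1\le1/2$. By \eqref{H1}, the matrix $P(\omega\cdot z)P$ has the eigenvalue $1$, with eigenfunction $\omega_2+z_2$. This eigenvalue is simple, since the others are $\zeta\omega_1-1$ and, for $d\ge3$, $\zeta\omega_1$.

By \eqref{red}, the operator $-AS-ik\,\omega\cdot z$ therefore has an eigenvalue and an eigenfunction that are analytic in $k$ near $0$:
\[
\mu=-ik-\nu k^2+\dots,\qquad h=\omega_2+z_2+ikh_1+k^2h_2+\dots
\]
Since $s(k\omega/\sqrt\sigma)\ge\re\mu$, it suffices to show that $\nu<0$.

Put
\[
R=(\omega\cdot z-1)(\omega_2+z_2),\qquad L=(\omega\cdot z-1)(\omega_2+\psi_2).
\]
The terms of order $k$ and $k^2$ in the eigenvalue equation read
\[
ASh_1=-R,\qquad\nu(\omega_2+z_2)=ASh_2-(\omega\cdot z-1)h_1.
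\]
Pairing the second equation with $\omega_2+\psi_2$ gives $(1+\omega_2^2)\nu=-\av{Lh_1}$. The function $L$ is orthogonal to $1,z_2,\dots,z_d$. So $L=SL'$, where $L'=L+\kappa^{-1}\av{z_1L}z_1$, and
\begin{equation}\label{nu}
(1+\omega_2^2)\,\nu=\av{L'A^{-1}R}.
\end{equation}

\emph{Step 3: the components along $\varphi$.} The parts of $R$ and $L$ that are even in $z_2$ are $\omega_2(\omega_1z_1+z_2^2-1)$ and $\omega_2(\omega_1z_1+z_2\psi_2-1)$. In particular $\av{z_1L}=\omega_2(\omega_1(1-\kappa)+\zeta)$.

Let $\mathsf q=\av{\varphi z_2^2}$. Integrating $(v_1\partial_{v_2}-v_2\partial_{v_1})(v_2\varphi M_u)$ gives $\av{\varphi z_1}=l\mathsf q/\sqrt\sigma$. Consequently
\[
\av{\varphi R}=\omega_2\,\mathsf q\Big(1+\frac{\omega_1l}{\sqrt\sigma}\Big),\qquad
\av{\varphi L'}=\omega_2\Big(\av{\varphi z_2\psi_2}-\frac{l\,\mathsf q}{2C_1\sqrt\sigma\,\kappa}\Big).
\]

Consider $V_{1,1}$ and let $\sigma\nearrow\sigma_1$. Then $\mathsf q$ tends to the covariance of $\mathbf 1_{|v|>2}$ and $|v|^2/(d\sigma_1)$ under $M_0$, which is positive. Moreover $\sigma\kappa=l^2+\av{v_2^2-v_1^2}$. The right side is smooth and even in $l$, and it vanishes at $l=0$. So $0<\kappa=O(l^2)$ and $l/\kappa\to\infty$.

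By Step 1, $\omega_1$ and $\av{\varphi z_2\psi_2}$ are bounded uniformly in $\sigma$ and $\eta$. We can therefore fix $\sigma<\sigma_1$ and $c>0$ such that, for $V^\eta$ and all small $\eta$,
\[
\av{\varphi R}\ge c,\qquad\av{\varphi L'}\le-c,\qquad\|R\|+\|L'\|\le1/c.
\]

\emph{Step 4: conclusion.} Let $y=A^{-1}R$ and $\calI=\|\nabla y\|^2=\av{yR}$. Let $\varphi_\eta$ be obtained from $\varphi$ by linear interpolation in $|v|$ across $\big||v|-2\big|\le\eta/2$. As $\eta\to0$ we have $\|\varphi_\eta-\varphi\|\to0$ and $\|\nabla\varphi_\eta\|^2\le C\eta^{-1}e^{-1/(\eta\sigma)}\to0$. Since
\[
c/2\le\av{\varphi_\eta R}\le\|\nabla\varphi_\eta\|\sqrt\calI,
\]
it follows that $\calI\to\infty$.

By \eqref{two}, $y=a\varphi+O(\sqrt\calI)$ in $L^2$ for some real $a$. Hence $\calI=a\av{\varphi R}+O(\sqrt\calI)$, so $a\ge c'\calI$ for some $c'>0$. Therefore
\[
\av{L'y}=a\av{\varphi L'}+O(\sqrt\calI)<0
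\]
for small $\eta$. By \eqref{nu}, $\nu<0$.
\end{proof}

\end{document}
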